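\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bF}{\bar F}
\newcommand{\eps}{\varepsilon}

\title{On the Workload of a Single Server Queue Fed by Scheduled Traffic with General Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customer $j$ has an appointment at time $j$ and arrives at time $j+\xi_j$, where the $\xi_j$'s are iid. Service times are deterministic, and the queue is critically loaded or in heavy traffic. For Pareto-like perturbations with index $\alpha>1$, the workload is known to grow like $\log t/(\alpha\log\log t)$. We determine its growth rate for every perturbation distribution with finite mean, and show that it stays within $O_p(1)$ of a deterministic function if and only if the mean is finite. Under a moment of order greater than one this function is explicit, and for a regular hazard rate the centered workload has an explicit non-degenerate limit law. At the boundary $\alpha=1$, the workload grows like an explicit multiple of $\log t$, with Gaussian fluctuations under a mild second-order condition.
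\end{abstract}

\section{Introduction}
Clinics, runways and other facilities that operate by appointment see traffic that is far more regular than a renewal process. The standard model for it is scheduled traffic, in which customer $j$ is due at time $j$ and arrives at time $j+\xi_j$, the perturbations $\xi_j$ being independent and identically distributed (iid). When service times are deterministic, the resulting $S/D/1$ queue is congested only because of the perturbations. One then wants to know how their distribution determines the workload when the utilization $\rho$ is at or near one.

\citet{ACGX} answered this to first order for Pareto-like perturbations. Their Theorems 5 and 6 assume that $\e\xi_0^-<\infty$ and $\Pro(\xi_0>x)\sim c\,x^{-\alpha}$ with $\alpha>1$, and state that the workload $W$ satisfies
\begin{equation}\label{eq:known}
\frac{\log\log T}{\log T}\,W\Rightarrow\frac1\alpha .
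\end{equation}
Here $T$ is the elapsed time under critical loading, and is of order $1/(1-\rho)$ for the equilibrium workload in heavy traffic. For general finite-mean perturbations, \citet{AG22} prove that the critically loaded queue is stable exactly when $\xi_0^+$ is bounded, and that the workload is always $o_p(\log T)$. For positive perturbations with index $\alpha<1$, \citet{AG12} obtain a heavy traffic limit driven by fractional Brownian motion. For $\alpha=1$, \citet{AG23} find the finite-dimensional limits of the arrival process. They also show that the rescaled process is not tight, so that no workload limit follows by continuous mapping. More recently, \citet{IK} derived exact tail asymptotics for infinite sums of independent indicators, and \citet{DM} studied sample-path large deviations and workload overflow for scheduled arrivals.

This paper removes the tail assumption from \eqref{eq:known} and replaces its error $o_p(\log T/\log\log T)$ by a bounded one. Write $\bF(x)=\Pro(\xi_0>x)$. Theorem~\ref{th:tight} shows that $W$ is within $O_p(1)$ of a deterministic function if and only if $\e|\xi_0|<\infty$. Theorem~\ref{th:rate} gives the growth rate for every finite-mean distribution with $\xi_0^+$ unbounded:
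\[
\frac{W}{\max\{j:\tau_j\le T\}}\Rightarrow1,\qquad\text{where }\ \tau_1=1,\quad \tau_{j+1}=\frac{j\,\tau_j}{\int_j^{j+\tau_j}\bF(x)\,dx}.
\]
If $\xi_0^+$ also has a moment of order greater than one, as it does in \eqref{eq:known}, Theorem~\ref{th:center} gives $W=B(T)+O_p(1)$ with
\begin{equation}\label{eq:B}
B(T)=\inf_{\theta>0}\frac{\log T+\Psi(\theta)}{\theta},\qquad \Psi(\theta)=\int_0^\infty\log\big(1+(e^\theta-1)\bF(x)\big)\,dx .
\end{equation}
Theorem~\ref{th:limit} identifies the limit law of $W-B(T)$ when the hazard rate is regular, which covers Pareto, lognormal, Weibull, exponential and Gaussian perturbations. Theorem~\ref{th:cauchy} treats the remaining Pareto index $\alpha=1$. Critical loading, heavy traffic and all intermediate regimes are handled together.

In Section~\ref{sec:prop} we prove a concentration inequality for the largest number of simultaneously late customers. Section~\ref{sec:tail} estimates the tail of the number of late customers at a fixed time. Section~\ref{sec:general} deals with general perturbations, Section~\ref{sec:limit} with the limit law, and Section~\ref{sec:cauchy} with Cauchy-like perturbations. Section~\ref{sec:remarks} discusses the hypotheses and what remains open.

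\section{Properties of Scheduled Traffic}\label{sec:prop}
Let $(\xi_j:j\in\mathbb Z)$ be iid, and let $A(s,s']=\sum_jI(s<j+\xi_j\le s')$ count the arrivals in $(s,s']$. Note that $\e A(k,k+1]=1$. Time-stationary traffic is obtained by placing the time origin at $U$, a uniform random variable (rv) on $[0,1)$ independent of the $\xi_j$'s. Each customer brings one unit of work, and the server works at rate $1/\rho$, where $0<\rho\le1$. By stationarity, the workload at time $t$ of an initially empty queue has the distribution of
\[
W_\rho(t)=\sup_{0\le r\le t}\big[A(U-r,U]-r-\delta r\big],\qquad \delta=\frac{1-\rho}{\rho}.
\]
When $\rho<1$ we allow $t=\infty$, which gives the equilibrium workload. Put
\[
T=\min(t,1/\delta).
\]
All limits for $W_\rho(t)$ are taken along an arbitrary sequence of pairs $(t,\rho)$ for which $T\to\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $c\le f/g\le C$.

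With $V_n=\max_{0\le k\le n}\big(A(-k,0]-k\big)$, rounding $r$ gives
\begin{equation}\label{eq:V}
W_\rho(t)\ge V_{\lfloor T\rfloor-1}-2,\qquad W_1(t)\le V_{\lceil t\rceil}+A(0,1]+1 .
\end{equation}

Say that customer $j$ is \emph{late} at time $s$ if $j\le s<j+\xi_j$, and call $s-j$ her \emph{age}. When $\e|\xi_0|<\infty$, the numbers of late and early customers,
\[
\cL(s)=\sum_{j\le s}I(j+\xi_j>s),\qquad \cE(s)=\sum_{j>s}I(j+\xi_j\le s),
\]
are finite and have all exponential moments. Put $Y(s)=s-\lfloor s\rfloor+\cL(s)-\cE(s)$. Since $\cL(s)-\cE(s)=\sum_j[I(j\le s)-I(j+\xi_j\le s)]$, we have $Y(s')-Y(s)=s'-s-A(s,s']$, as in Proposition 2 of \citet{ACGX}. Hence
\begin{equation}\label{eq:rep}
W_\rho(t)=M-Y(U),\qquad M=M_\rho(t)=\sup_{0\le r\le t}\big[Y(U-r)-\delta r\big].
\end{equation}
The process $(\cL,\cE)$ is stationary under integer shifts, and $\cL$ is non-increasing on each interval $[k,k+1)$.

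We will compare $M$ with
\[
R_n=\max_{1\le k\le n}\sum_{j=1}^kI(j+\xi_j>k),
\]
which satisfies $R_n\le\max_{1\le k\le n}\cL(k)\le R_n+\cL(0)$. Let $\mu_n=\max\{m:\Pro(R_n\ge m)\ge1/2\}$ be its median. Disjoint blocks of customers are independent, so
\begin{equation}\label{eq:block}
\Pro(R_n<m)\le\Pro(R_\ell<m)^{\lfloor n/\ell\rfloor},\qquad 1\le\ell\le n .
\end{equation}
Maxima of iid integer rv's with light tails concentrate on a few values \citep{Anderson}. The next result shows that $R_n$ does too, however long the dependence in $\cL$ may be.

\begin{prop}\label{prop:conc}
Suppose that $\xi_0^+$ is unbounded and has finite mean. Put $\eta_m=2\,\e[\xi_0;\xi_0>m]$. Then, for all integers $m,n\ge1$,
\begin{equation}\label{eq:key}
\Pro(R_n\ge m+1)\le\eta_m\log\frac1{\Pro(R_n<m)} .
\end{equation}
Consequently, $\Pro(|R_n-\mu_n|\le1)\to1$, and $\Pro(R_n>\mu_n+y)\le Ce^{-y}$ for all $y\ge0$ and all large $n$.
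\end{prop}

\begin{proof}
Let $\Gamma$ be the logarithm in \eqref{eq:key}. By \eqref{eq:block}, for $\ell\le n$,
\[
\Pro(R_\ell\ge m)\le-\log\Pro(R_\ell<m)\le2\ell\,\Gamma/n .
\]
Suppose that at least $m+1$ of the customers $1,\dots,k$ are late at a time $k\le n$, and let $j$ be the oldest of them. Then $m\le k-j<\xi_j$, and at least $m$ of the customers $j+1,\dots,k$ are late at time $k$. So $\xi_j>m$, and the copy of $R_\ell$ formed from the customers $j+1,\dots,j+\ell$, where $\ell=\min(\lfloor\xi_j\rfloor,n)$, is at least $m$. These customers are independent of $\xi_j$. Conditioning on $\xi_j$ and summing over $1\le j\le n$ yields \eqref{eq:key}.

Since $\Pro(R_m=m)>0$ for each $m$, \eqref{eq:block} shows that $\mu_n\to\infty$. Also $\eta_m\downarrow0$. Taking $m=\mu_n-1$ in \eqref{eq:key} gives
\[
\Pro(R_n<\mu_n-1)\le\exp\big(-1/(2\eta_{\mu_n-1})\big)\to0 .
\]
For $m>\mu_n$ we have $\Pro(R_n\ge m)<1/2$, and \eqref{eq:key} gives $\Pro(R_n\ge m+1)\le2\eta_{\mu_n}\Pro(R_n\ge m)$. The remaining claims follow by iteration.
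\end{proof}

\section{Tail Asymptotics for the Number of Late Customers}\label{sec:tail}
Throughout this section, $\xi_0^+$ is unbounded and has finite mean. For $u\in[0,1)$, the rv $\cL(u)$ is a sum of independent indicators with means $p_a=\bF(a+u)$, $a\ge0$. Its log moment generating function is
\[
\psi_u(\theta)=\sum_{a\ge0}\log\big(1+(e^\theta-1)p_a\big).
\]
With $\Psi$ as in \eqref{eq:B}, we have $\Psi=\int_0^1\psi_u\,du$. Monotonicity of $\bF$ gives $\Psi(\theta)\le\psi_0(\theta)\le\Psi(\theta)+\theta$ for $\theta\ge0$.

Put $\Psi^*(x)=\sup_{\theta\ge0}(\theta x-\Psi(\theta))$, and define $\psi_u^*$ similarly. Then $\Psi^*(B(T))=\log T$. The function $\Psi'$ increases strictly to infinity, and $\Psi'(\theta)\le e^\theta\,\e\xi_0^+$. For $x>\e\xi_0^+$, let $\theta(x)$ solve $\Psi'(\theta)=x$. Then
\begin{equation}\label{eq:convex}
\Psi^*(x+y)\ge\Psi^*(x)+y\,\theta(x),\qquad \theta(x)\ge\log(x/\e\xi_0^+).
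\end{equation}
In particular, $B(T)\to\infty$ and $B(T)-B(\lfloor T\rfloor)\to0$.

We use the change of measure employed by \citet{ACGX} and \citet{IK}. Those papers obtain exact asymptotics for a given sequence $(p_a)$. We need only bounds up to constants, but we need them uniformly in $u$. Let $\widetilde\Pro$ have density $\exp(\theta\cL(u)-\psi_u(\theta))$. Under $\widetilde\Pro$ the $\xi_j$'s remain independent, and the indicators have means $\tilde p_a=e^\theta p_a/(1+(e^\theta-1)p_a)$.

\begin{prop}\label{prop:bern}
For a large integer $m$, let $\theta$ solve $\psi_u'(\theta)=m$, and put $\sigma^2=\psi_u''(\theta)\le m$. Then, uniformly in $u$ and $m$,
\[
\widetilde\Pro(\cL(u)=m)\asymp\frac1{1+\sigma},\qquad \Pro(\cL(u)\ge m)\asymp\frac{e^{-\psi_u^*(m)}}{1+\sigma}.
\]
\end{prop}

\begin{proof}
If a finite sum of independent indicators has an integer mean, then that mean is a mode \citep{Darroch}. This extends to $\cL(u)$ under $\widetilde\Pro$: truncate the sum, adjust $\theta$ so that the mean is $m$, and pass to the limit. By Chebyshev's inequality, the largest atom is at least $3/(4(4\sigma+1))$. Since $|\widetilde\e e^{is\cL(u)}|\le\exp(-2\sigma^2\sin^2(s/2))$, Fourier inversion shows that every atom is at most $C/(1+\sigma)$. Finally,
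\[
\Pro(\cL(u)\ge m)=e^{-\psi_u^*(m)}\sum_{k\ge0}e^{-\theta k}\,\widetilde\Pro(\cL(u)=m+k),
\]
and $\theta\ge\log(m/(1+\e\xi_0^+))\ge1$.
\end{proof}

The limit law requires a finer estimate, for which we make the following assumption.

\medskip\noindent\textbf{(H)} For large $x$, $\bF$ is positive and absolutely continuous. Its hazard rate $h=-\bF'/\bF$ satisfies $xh(x)\to\alpha\in(1,\infty]$, and $h(x+s)/h(x)\to1$ uniformly in $s\in[0,1]$, as $x\to\infty$.

\medskip\noindent The last condition is automatic when $\alpha<\infty$. With $1/\infty=0$, put
\[
d=\frac12-\frac1{2\alpha}.
\]

\begin{prop}\label{prop:tail}
Assume (H), and fix $\eps>0$. If $x=m+u$ is sufficiently large, where $m$ is an integer and $u\in[0,1)$, then
\[
e^{-\Psi^*(x-d+\eps)}\le\Pro(\cL(u)\ge m)\le e^{-\Psi^*(x-d-\eps)} .
\]
\end{prop}

\begin{proof}
All estimates below hold as $\theta\to\infty$, uniformly in $u$. Fix $\beta\in(1,\alpha)$. By (H), $\log\bF(y)/\log y\to-\alpha$, and there is $x_0$ such that
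\begin{equation}\label{eq:decay}
\bF(z)/\bF(y)\le(y/z)^\beta,\qquad z\ge y\ge x_0 .
\end{equation}
Let $J$ be the number of $a\ge0$ with $e^\theta p_a\ge1$. Then $(\log J)/\theta\to1/\alpha$, and
\begin{equation}\label{eq:J}
\tilde p_a\ge1/2\quad(a<J),\qquad \tilde p_a\le(2J/a)^\beta\quad(a\ge J),\qquad \psi_u'(\theta)\asymp J .
\end{equation}
Always $\psi_u''\le\psi_u'$. If $\alpha<\infty$, then $\bF$ is regularly varying, so $\tilde p_a(1-\tilde p_a)\ge c$ for $J\le a<2J$, and $\psi_u''(\theta)\asymp J$. In both cases,
\begin{equation}\label{eq:logs}
\log\psi_u'(\theta)=\frac\theta\alpha+o(\theta),\qquad \log\Big(1+\sqrt{\psi_u''(\theta)}\Big)=\frac\theta{2\alpha}+o(\theta).
\end{equation}
The first relation also holds for $\Psi'$, by integration in $u$.

We next show that
\begin{equation}\label{eq:EM}
\psi_u(\theta)=\Psi(\theta)+(1/2-u)\,\theta+o(\theta).
\end{equation}
Let $\chi$ be the measure on $(0,\infty)$ with $\chi(y,\infty)=\log(1+(e^\theta-1)\bF(y))$. Its total mass is $\theta+O(1)$, and it gives mass $O(1)$ to each fixed bounded interval. We have $\psi_u(\theta)=\int\lceil y-u\rceil\,\chi(dy)$ and $\Psi(\theta)=\int y\,\chi(dy)$. So it suffices to prove that $\int\omega(y-u)\,\chi(dy)=o(\theta)$, where $\omega(z)=\lceil z\rceil-z-1/2$.

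For large $y$, the density $f$ of $\chi$ is $h$ times a non-increasing function. Given $\eta>0$, there is therefore an $x_1$, not depending on $\theta$, such that $f(y+s)\le(1+\eta)f(y)$ for $y\ge x_1$ and $s\in[0,1]$. Since $\int_{x_1}^\infty(f(y)-f(y+s))\,dy=O(1)$, it follows that
\[
\int_{x_1}^\infty|f(y+s)-f(y)|\,dy\le2\eta\theta+O(1).
\]
Hence $\int\omega(y-u)\,\chi(dy)$ changes by at most $\eta\theta+O(1)$ when $u$ is replaced by $u+s$. Its average over $s\in[0,1]$ is zero, which proves \eqref{eq:EM}.

Now take $\theta$ and $\sigma$ as in Proposition~\ref{prop:bern}. By \eqref{eq:logs} and \eqref{eq:EM},
\[
-\log\Pro(\cL(u)\ge m)=\theta\,(x-d+o(1))-\Psi(\theta)\le\Psi^*(x-d+\eps).
\]
For the other inequality, put $\theta'=\theta(x-d-\eps)$. Then $\psi_u^*(m)\ge\theta'm-\psi_u(\theta')$. Also $\log(1+\sigma)\ge\theta'/(2\alpha)-o(\theta')$. This is trivial if $\alpha=\infty$, and otherwise it holds because $\theta$ and $\theta'$ are both asymptotic to $\alpha\log m$. So
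\[
-\log\Pro(\cL(u)\ge m)\ge\theta'\,(x-d-o(1))-\Psi(\theta')\ge\Psi^*(x-d-\eps),
\]
proving the result.
\end{proof}

\section{Behavior of the $S/D/1$ Workload under General Perturbations}\label{sec:general}
We start with the size of the fluctuations.

\begin{theorem}\label{th:tight}~
\begin{itemize}
\item[i.)] If $\e|\xi_0|<\infty$, then $W_\rho(t)=\mu_{\lfloor T\rfloor}+O_p(1)$ as $T\to\infty$.
\item[ii.)] If $\e|\xi_0|=\infty$, there is no deterministic function $b$ for which $W_1(t)=b(t)+O_p(1)$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\xi_0^+$ is bounded, then so are $\cL$ and $\mu_n$, and i.) follows from $0\le W_\rho(t)\le C-Y(U)$. Suppose that $\xi_0^+$ is unbounded, and put $n=\lfloor T\rfloor$. By \eqref{eq:rep}, we must show that $M-\mu_n$ is tight.

We have $M\ge\cL(k)-\cE(k)-1$ for each integer $k\in(-n,0]$. As in \citet{AG22}, a stopping time separates the late from the early customers. Let $k^*$ be the first such $k$ with $\cL(k)\ge\mu_n-1$. The event $\{k^*=k\}$ depends on $(\xi_j:j\le k)$, while $\cE(k)$ depends on $(\xi_j:j>k)$. So
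\[
\Pro(M\ge\mu_n-2-y)\ge\Pro(R_n\ge\mu_n-1)\,\Pro(\cE(0)\le y),
\]
and Proposition~\ref{prop:conc} controls the lower tail.

For $i\ge0$, let $L_i$ be the maximum of $\cL(k)$ over the integers $k\in(-(i+1)n,-in]$. It is stochastically dominated by $R_n+\cL(0)$, so $\Pro(L_i>\mu_n+y)\le Ce^{-y/2}$ by Proposition~\ref{prop:conc}. If $r\le t$ and $\lfloor U-r\rfloor$ lies in the $i$th block, then $r>in-1$. This implies $\delta r\ge i/2-1$ when $T=1/\delta$, and $i\le1$ when $T=t$. In both cases $M\le\sup_{i\ge0}(L_i+2-i/2)$. Summing over $i$ gives $\Pro(M>\mu_n+y)\le Ce^{-y/2}$, which proves i.).

For ii.), suppose that such a $b$ exists. By \eqref{eq:V} and the bound $V_{n+1}\le V_n+A(-n-1,-n]$, the sequence $V_n-b_n$ is tight, where $b_n=b(n+1)$. The rv $A(-\ell,0]$ is a sum of independent indicators, with mean $\ell$. By Fatou's lemma,
\[
\liminf_{\ell\to\infty}\operatorname{var}A(-\ell,0]\ge\sum_{j\in\mathbb Z}\Pro(\xi_0\le-j)\,\Pro(\xi_0>-j)=\infty .
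\]
So $A(-\ell,0]$ is asymptotically normal with diverging variance. In particular, $\Pro(\sup_nV_n=\infty)\ge1/2$. Changing finitely many $\xi_j$'s changes $V_n$ by a bounded amount, so $V_n\to\infty$ a.s. by Kolmogorov's zero-one law.

For fixed $\ell$ we have $V_{n+\ell}=\max(V_\ell,\,A(-\ell,0]-\ell+V_n')$, where $V_n'$ is distributed as $V_n$. The second term is the larger one with probability tending to one as $n\to\infty$. By tightness there is a $K$, not depending on $\ell$, such that
\[
\Pro\big(|A(-\ell,0]-\ell-(b_{n+\ell}-b_n)|\le K\big)\ge1/2
\]
for all large $n$. For large $\ell$, this contradicts asymptotic normality.
\end{proof}

We turn to the growth rate. When $\xi_0^+$ is unbounded, define
\[
\tau_1=1,\qquad g_j=\int_j^{j+\tau_j}\bF(x)\,dx,\qquad \tau_{j+1}=\frac{j\,\tau_j}{g_j},\qquad \nu(T)=\max\{j:\tau_j\le T\}.
\]
One may think of $\tau_j$ as the time needed to see $j$ customers late at once. The upper limit in $g_j$ reflects the fact that a very long delay offers only one opportunity for a new record in each period of length $\tau_j$.

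\begin{theorem}\label{th:rate}
Suppose that $\e|\xi_0|<\infty$ and that $\xi_0^+$ is unbounded. Then
\[
\frac{W_\rho(t)}{\nu(T)}\Rightarrow1
\]
as $T\to\infty$.
\end{theorem}

\begin{proof}
Since $g_j\to0$, there is a $j_0\ge2$ such that $g_j\le1$, $\tau_{j+1}\ge j\tau_j$ and $\tau_j\ge2j+2$ for all $j\ge j_0$. In view of Theorem~\ref{th:tight}, it suffices to prove that $\mu_n/\nu(n)\to1$.

For the lower bound, fix an integer $m\ge\e\xi_0^+$. For $1\le i\le m$, let class $i$ consist of the customers $j\equiv-i\pmod m$. For a multiple $s$ of $m$, let $H_i(s)$ be the event that, for some multiple $k$ of $m$ in $[1,s]$, each of the classes $1,\dots,i$ contains a customer in $[1,k]$ who is late at time $k$.

Suppose that $i<m$ and $\Pro(H_i(s))\ge1/2$. With probability at least $1/2$, the translate of $H_i(s)$ to the block $[s+1,2s]$ occurs. Its first witness $k$ is determined by the classes $1,\dots,i$. At time $k$, the customers of ages $i+1+lm$, $0\le l<s/m$, lie in $[1,k]$ and belong to class $i+1$. Their probabilities of being late add up to at least
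\[
\lambda=\frac1m\int_{i+1}^{i+1+s}\bF(x)\,dx\le1 .
\]
So $\Pro(H_{i+1}(2s))\ge(1-e^{-\lambda})/2\ge\lambda/4$. Using $\lceil4/\lambda\rceil$ independent blocks, we get $\Pro(H_{i+1}(s'))\ge1/2$ for $s'=2s\lceil4/\lambda\rceil\le10s/\lambda$.

Starting from $s_0=m$, we thus obtain $s_1,\dots,s_m$ with $\Pro(H_i(s_i))\ge1/2$. The ratio $s/\int_j^{j+s}\bF(x)\,dx$ is non-decreasing in $s$, and so is its denominator. Induction therefore gives $s_i\le m(10m)^i\tau_{i+1}/i!$. Since $H_m(s)\subseteq\{R_s\ge m\}$, we conclude that $\mu_n\ge m$ whenever $n\ge m(10e)^m\tau_{m+1}$. For fixed $\eps>0$ and large $n$, this holds with $m=\lfloor(1-\eps)\nu(n)\rfloor$, because $n\ge\tau_{\nu(n)}\ge m^{\eps m-1}\tau_{m+1}$.

For the upper bound, fix an integer $b\ge1$ and put $m=\lceil(1+1/b)(\nu(n)+1)\rceil$. For large $n$,
\begin{equation}\label{eq:slack}
n<\tau_m,\qquad \tau_{m+1}/n\ge(m/3)^{m/(2b)} .
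\end{equation}
Call an integer $j\in[j_0,m]$ \emph{costly} if $g_j<m^{-b}$. Let $j(1)\le\dots\le j(p)$ list the integers $j_0,\dots,m$, with every $b$th costly integer written twice. Thus $p\le(1+1/b)m$. Put $j(0)=j_0-1$, and let $I_j$ be the set of integers in $(j,\tau_j]$, so that $\sum_{a\in I_j}\bF(a)\le g_j$. For $0\le i<p$, let
\[
\Sigma_i=\sum\ \prod_{l=i+1}^p\bF(a_l),
\]
where the sum is over all $a_{i+1}<\dots<a_p$ with $a_l\in I_{j(l)}$. We claim that, uniformly in $i$,
\begin{equation}\label{eq:Sigma}
\Sigma_i\le e^{o(m\log m)}\,\tau_{j(i)+1}/\tau_{m+1}.
\end{equation}

To see this, we split the entries $j(i+1),\dots,j(p)$ into groups and keep the order constraints only within groups. A second copy of $j(i)$, if present, contributes a factor at most one. Each costly entry forms its own group and contributes at most $g_j$. If $(j(i),m]$ contains $N'$ costly integers, then at least $N'/b-1$ of them are repeated, and the second copies together contribute at most $m^{b-N'}$. Each non-costly $j<\sqrt m$ also forms its own group.

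The remaining $N$ integers satisfy $j\ge\sqrt m$ and $m^{-b}\le g_j\le1$. Divide them into $D\le b\log_2m+1$ groups, in each of which $g_j$ varies by a factor of at most two. For large $m$, all their intervals $I_j$ contain $m+1$, so the union of the intervals in a group $G$ is covered by two of them. The group therefore contributes at most
\[
\frac{(2\max_{j\in G}g_j)^{|G|}}{|G|!}\le\frac1{|G|!}\prod_{j\in G}4g_j .
\]
By the multinomial theorem, $\prod_G1/|G|!\le D^N/N!\le(eD)^mm^{-N}$. Altogether,
\[
\Sigma_i\le m^{b+\sqrt m}(4eD)^m\prod_{j(i)<j\le m}\frac{g_j}m .
\]
Since $g_j/m\le\tau_j/\tau_{j+1}$, this proves \eqref{eq:Sigma}.

Now suppose that at least $p+j_0+1$ of the customers $1,\dots,k$ are late at a time $k\le n$. Discard the youngest $j_0+1$, and let $a_1<\dots<a_p<n$ be the ages of the next $p$. Then $a_l\ge j_0+l>j(l)$. The case in which $a_l\le\tau_{j(l)}$ for all $l$ has probability at most $n\Sigma_0$.

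Otherwise, let $i$ be the last index with $a_i>\tau_{j(i)}$. By \eqref{eq:slack}, $i<p$. The customer $k'=k-a_i\in[1,n]$ has $\xi_{k'}>\tau_{j(i)}$. The older customers $k-a_l$, $l>i$, are late at time $k'+\lfloor\tau_{j(i)}\rfloor\le k$. Their ages at that time are at most $a_l\le\tau_{j(l)}$, and at least $l-i+\lfloor\tau_{j(i)}\rfloor>j(l)$, so they lie in $I_{j(l)}$. Summing over $k'$, this case has probability at most $n\bF(\tau_{j(i)})\Sigma_i$. Moreover,
\[
\bF(\tau_j)\le\frac{g_j}{\tau_j-j}\le\frac{2j}{\tau_{j+1}} .
\]
By \eqref{eq:slack} and \eqref{eq:Sigma}, it follows that
\[
\Pro(R_n\ge p+j_0+1)\le e^{o(m\log m)}\,n/\tau_{m+1}\to0 .
\]
So $\mu_n\le(1+1/b)^2\nu(n)+O(1)$. Since $b$ is arbitrary, the theorem follows.
\end{proof}

In particular, \eqref{eq:known} needs only a logarithmic tail condition, and it persists at $\alpha=1$ if the mean is finite.

\begin{corollary}\label{cor:rate}
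If $\e|\xi_0|<\infty$ and $\log\bF(x)/\log x\to-\alpha$ for some $\alpha\in[1,\infty)$, then $W_\rho(t)$ satisfies \eqref{eq:known}.
\end{corollary}

\begin{proof}
For large $j$ we have $j\bF(2j)\le g_j\le\int_j^\infty\bF(x)\,dx$, so $g_j=j^{1-\alpha+o(1)}$. Hence $\log\tau_j\sim\alpha j\log j$.
\end{proof}

Slightly more than a finite mean makes the centering in Theorem~\ref{th:tight} explicit.

\begin{theorem}\label{th:center}
Suppose that $\e\xi_0^-<\infty$, that $\xi_0^+$ is unbounded, and that $\e(\xi_0^+)^{1+\gamma}<\infty$ for some $\gamma>0$. Then $W_\rho(t)=B(T)+O_p(1)$ as $T\to\infty$.
\end{theorem}

\begin{proof}
We show that $\mu_n=B(n)+O(1)$. Since $\psi_0(\theta)\le\Psi(\theta)+\theta$, Markov's inequality and \eqref{eq:convex} give
\[
\Pro(R_n\ge B(n)+2)\le n\,e^{-\Psi^*(B(n)+1)}\to0 .
\]

For the lower bound, put $m=\lfloor B(n)\rfloor-1$. By \eqref{eq:convex},
\[
\psi_0^*(m)\le\Psi^*(m)\le\log n-\log(m/\e\xi_0^+).
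\]
So Proposition~\ref{prop:bern} gives $\Pro(\cL(0)\ge m)\ge1/n$ for large $n$. Fix an integer $K\ge1/\gamma$ and put $m'=m-K-1$. On $\{\cL(0)\ge m\}$, let $a$ be the age of the $(K+1)$st oldest late customer. Then $K$ older customers and at least $m'$ younger ones are late, and $a\ge m'$. The probability that at least $K$ customers older than $a$ are late is at most $(\int_a^\infty\bF(x)\,dx)^K\le C/a$. By independence,
\[
\frac1n\le\sum_{a\ge m'}\bF(a)\,\frac Ca\,\Pro(R_a\ge m').
\]
Since $\sum_{a\ge m'}\bF(a)\to0$, for large $n$ there is an $a$ with $\Pro(R_a\ge m')\ge2a/n$. Necessarily $a\le n/2$, and \eqref{eq:block} yields $\Pro(R_n<m')\le e^{-1}$. Hence $\mu_n\ge m'$.
\end{proof}

\section{A Limit Law for the $S/D/1$ Workload}\label{sec:limit}
Under (H), the supremum $M$ in \eqref{eq:rep} is asymptotically deterministic, and all the fluctuation comes from the customers who are late or early at the time of observation.

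\begin{theorem}\label{th:limit}
Suppose that $\e\xi_0^-<\infty$ and that (H) holds. Then $M_\rho(t)-B(T)\Rightarrow d$ as $T\to\infty$. Consequently,
\[
W_\rho(t)-B(T)\Rightarrow\frac12-\frac1{2\alpha}-U-\cL(U)+\cE(U).
\]
\end{theorem}

\begin{proof}
Write $B=B(T)$ and fix $\eps\in(0,1)$. Let $x=m+u$ be large. If $Y(s)>x$ for some $s\in[k,k+1)$, then $\cL(k)\ge m+1$ or $\cL(k+u)\ge m$, according as $s\le k+u$ or $s>k+u$. By Proposition~\ref{prop:tail},
\[
\Pro\Big(\sup_{k\le s<k+1}Y(s)>x\Big)\le2e^{-\Psi^*(x-d-\eps)} .
\]
If $U-r\in[k,k+1)$ with $0\le r\le t$, then $-t-1\le k\le0$ and $r\ge(|k|-1)^+$. So \eqref{eq:convex} gives
\[
\Pro(M>B+d+2\eps)\le\frac2T\,e^{-\eps\theta(B)}\sum_{-t-1\le k\le0}e^{-\theta(B)\delta(|k|-1)^+}\le Ce^{-\eps\theta(B)}\to0 .
\]

For the lower bound, take $x=m+u=B+d-2\eps$ and put $q=\Pro(\cL(u)\ge m)$. By Proposition~\ref{prop:tail} and \eqref{eq:convex}, $Tq\ge e^{\eps\theta(B-\eps)}\to\infty$. Let $\theta$ and $\widetilde\Pro$ be as in Proposition~\ref{prop:bern}, so that $J\asymp m$ in \eqref{eq:J}. Put $\zeta=(\beta+1)/(\beta-1)$ and $K=\lceil m^\zeta\rceil$. Let $H_k$ be the event that at least $m$ of the customers in $(k-K,k]$ are late at time $k+u$, and that none of the customers in $(k,k+K]$ has arrived by then.

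By \eqref{eq:J}, $\sum_{a\ge K}\tilde p_a\le Cm^\beta K^{1-\beta}\le C/m$, whereas $\widetilde\Pro(\cL(u)=m)\ge c/\sqrt m$. So the first requirement in $H_0$ has probability at least
\[
e^{-\psi_u^*(m)}\Big(\widetilde\Pro(\cL(u)=m)-\sum_{a\ge K}\tilde p_a\Big)\ge cq .
\]
The second is independent of it, and has probability at least $\prod_{a\ge1}\Pro(\xi_0>1-a)>0$. Hence $\Pro(H_0)\ge cq$.

We next show that these events do not cluster. For $k\ge1$, write $\cL(k+u)-\cL(u)=L'-D_k$. Here $L'$ counts the customers in $[1,k]$ who are late at time $k+u$, and $D_k$ counts the customers $j\le0$ who arrive in $(u,k+u]$. On $H_0\cap H_k$ we have $(\theta-1)(\cL(u)-m)+\cL(k+u)-m\ge0$. Under $\widetilde\Pro$, the rv $L'$ keeps its original distribution and is independent of $D_k$, which is a sum of independent indicators. Therefore
\[
\Pro(H_0\cap H_k)\le e^{-\psi_u^*(m)}\,\e e^{L'}\,\widetilde\e e^{-D_k}\le C\sqrt m\,q\,\exp(-\widetilde\e D_k/2).
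\]
Fix $k_0\ge6(\zeta+1)$. By \eqref{eq:decay} and \eqref{eq:J}, for all $k\ge k_0$ and large $m$,
\[
\widetilde\e D_k=\sum_{a\ge0}\tilde p_a\Big(1-\frac{p_{a+k}}{p_a}\Big)\ge\frac12\sum_{x_0\le a<J}\frac{k_0}{a+1+k_0}\ge\frac{k_0}3\log m .
\]
Bounding the terms with $k<k_0$ by $q$, we obtain $\sum_{k=0}^{2K}\Pro(H_0\cap H_k)\le Cq$.

The events $H_k$ and $H_l$ are independent when $|k-l|\ge2K$. So the number of $k\in[1-\eps T,-1]$ for which $H_k$ occurs has mean at least $c\eps Tq$ and variance at most $C\eps Tq$. By Chebyshev's inequality, such a $k$ exists with probability tending to one. Let $k^*$ be the first. The event $\{k^*=k\}$ depends only on $(\xi_j:j\le k+K)$. Given this event, the probability that a customer $j>k+K$ has arrived by time $k+u$ is at most $\sum_{a>K}\Pro(\xi_0\le1-a)$, which tends to zero. Thus, with probability tending to one, $\cE(k^*+u)=0$ and $Y(k^*+u)\ge x$. Since $0\le U-k^*-u\le\eps T$, this implies $M\ge B+d-3\eps$, proving the theorem.
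\end{proof}

The limit is non-degenerate and has mean $-\e\xi_0-1/(2\alpha)$. For exponential perturbations with rate $\lambda$, we have $\Psi(\theta)=\theta^2/(2\lambda)+O(1)$, so that $B(T)=\sqrt{2\lambda^{-1}\log T}+o(1)$. For Pareto perturbations we obtain the following.

\begin{corollary}\label{cor:pareto}
Suppose that $\e\xi_0^-<\infty$, and fix $c>0$ and $\alpha>1$. Put $c_\alpha=c^{1/\alpha}\pi/\sin(\pi/\alpha)$.
\begin{itemize}
\item[i.)] If $\bF(x)=c\,x^{-\alpha}$ for large $x$, and $b(T)$ solves $\alpha b\log\big(\alpha b/(e\,c_\alpha)\big)=\log T$, then
\[
W_\rho(t)-b(T)\Rightarrow\frac{\alpha-1}{2\alpha}-U-\cL(U)+\cE(U).
\]
\item[ii.)] If $\bF(x)\sim c\,x^{-\alpha}$, then $W_\rho(t)=B(T)+O_p(1)$, and
\[
B(T)=\frac{\log T}{\alpha\log\log T}\Big(1+\frac{\log\log\log T+1+\log c_\alpha+o(1)}{\log\log T}\Big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Since $\int_0^\infty\log(1+x^{-\alpha})\,dx=\pi/\sin(\pi/\alpha)$, in case i.) we have $\Psi(\theta)=c_\alpha e^{\theta/\alpha}+O(1)$. A bounded change in $\Psi$ changes $B(T)$ by $o(1)$, because the minimizing $\theta$ tends to infinity. The Legendre transform of $c_\alpha e^{\theta/\alpha}$ is $\alpha x\log(\alpha x/(e\,c_\alpha))$ for large $x$, so i.) follows from Theorem~\ref{th:limit}. For ii.), apply Theorem~\ref{th:center}, bound $\bF$ between Pareto tails with constants $(1\pm\eps)c$, and expand the corresponding functions $b(T)$.
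\end{proof}

\section{Behavior of the $S/D/1$ Workload under Cauchy-like Perturbations}\label{sec:cauchy}
We now suppose that
\begin{equation}\label{eq:cauchy}
x\,\Pro(\xi_0>x)\to c_+>0,\qquad x\,\Pro(\xi_0\le-x)\to c_-\ge0
\end{equation}
as $x\to\infty$. Then $\cL$ is infinite, and \eqref{eq:rep} is unavailable. Put
\begin{align*}
\kappa&=\min_{\theta>0}\frac{1+c_+(e^\theta-1-\theta)+c_-(e^{-\theta}-1+\theta)}\theta,\\
\Delta(T)&=1+\int_1^T\Big(\Big|\bF(x)-\frac{c_+}x\Big|+\Big|\Pro(\xi_0\le-x)-\frac{c_-}x\Big|\Big)dx .
\end{align*}
Note that $\Delta(T)=o(\log T)$. The proof below adapts the truncated second moment method for branching processes and log-correlated fields; see \citet{Bramson} and the survey of \citet{Arguin}. Poisson rate functions of the same kind govern covering multiplicities in Dvoretzky's random covering of the circle \citep{BF}.

\begin{theorem}\label{th:cauchy}
Under \eqref{eq:cauchy}, $W_\rho(t)/\log T\Rightarrow\kappa$ as $T\to\infty$. If in addition $\Delta(T)=o(\sqrt{\log T})$, then
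\[
\frac{W_\rho(t)-\kappa\log T}{\sqrt{(c_++c_-)\log T}}\Rightarrow\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
Put $\Lambda(\theta)=c_+(e^\theta-1)+c_-(e^{-\theta}-1)$. Fix a minimizer $\theta$ of $(1+\Lambda(\theta))/\theta$ over $(0,\infty)$, and let $v$ be the minimum. Then
\[
\Lambda'(\theta)=v,\qquad \theta v-\Lambda(\theta)=1,\qquad \kappa=v-c_++c_- .
\]
For integers $n$, $j$ and $k$, define
\[
X_{j,k}=I(j\le k)-I\big(j+\xi_jI(|\xi_j|\le n)\le k\big),\qquad S^n_{k,\ell}=\sum_{|j-k|<\ell}X_{j,k},\qquad S^n_k=S^n_{k,n+1}.
\]
Note that $X_{j,k}=0$ unless $|j-k|\le|\xi_j|\le n$. If the perturbations larger than $n$ in absolute value are replaced by zero, then $A(-k,0]-k$ becomes $S^n_{-k}-S^n_0$. The expected number of customers with $|\xi_j|>n$ who are scheduled in $(-n,0]$ or arrive there is at most $2n\Pro(|\xi_0|>n)\le C$. So, with $S^n_*=\max_{-n\le k\le0}S^n_k$,
\begin{equation}\label{eq:trunc}
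\e\,\big|V_n-(S^n_*-S^n_0)\big|\le C .
\end{equation}

The rv $S^n_{k,\ell}$ is a difference of two independent Bernoulli sums, with means $c_\pm\log\ell+O(\Delta(n))$. The sums of squares of their success probabilities are bounded. Hence, uniformly in $1\le\ell\le n+1$,
\begin{equation}\label{eq:mgf}
\log\e\exp(\theta S^n_{k,\ell})=\Lambda(\theta)\log\ell+O(\Delta(n)).
\end{equation}
Likewise, under the measure $\widetilde\Pro_k$ with density proportional to $\exp(\theta S^n_k)$, the rv $S^n_{k,\ell}$ has mean $v\log\ell+O(\Delta(n))$ and variance $\Lambda''(\theta)\log\ell+O(\Delta(n))$. Under $\Pro$, the rv $S^n_0$ is asymptotically normal, with mean $(c_+-c_-)\log n+O(\Delta(n))$ and variance asymptotic to $(c_++c_-)\log n$. Both assertions of the theorem therefore follow once we show that, with $n=\lfloor T\rfloor-1$,
\begin{equation}\label{eq:goal}
W_\rho(t)=v\log n-S^n_0+O_p(\Delta(n))+o_p(\sqrt{\log n}).
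\end{equation}

For the upper bound, \eqref{eq:mgf} and Markov's inequality give $\Pro(S^n_*>v\log n+C\Delta(n)+y)\le Ce^{-\theta y}$. Put $n_i=2^{i+2}n$. Then $\Delta(n_i)\le\Delta(n)+C(i+1)$, and
\[
\e|S^{n_i}_0-S^n_0|\le\e\big[2|\xi_0|+1;\ n<|\xi_0|\le n_i\big]\le C(i+1).
\]
Together with \eqref{eq:trunc}, this shows that
\[
Z_i=\big(V_{n_i}+S^n_0-v\log n-C\Delta(n)\big)^+
\]
has mean at most $C(i+1)$. Splitting the range of $r$ at the points $2^iT$ and using \eqref{eq:V}, we find that
\[
W_\rho(t)\le v\log n-S^n_0+C\Delta(n)+A(0,1]+2+\sup_{i\ge0}(Z_i-2^i).
\]
The last supremum exceeds $y>0$ with probability at most $\sum_iC(i+1)/(y+2^i)$, which tends to zero as $y\to\infty$. This proves the upper bound in \eqref{eq:goal}.

For the lower bound, fix $\eps>0$ and put $w=\eps\sqrt{\log n}+C_1\Delta(n)$. Here $C_1\ge1$ is chosen so that the tilted means above are within $C_1\Delta(n)$ of $v\log\ell$. In what follows, $n$ is large depending on $\eps$, but the constants do not depend on $\eps$. Let
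\[
G_k=\big\{|S^n_{k,\ell}-v\log\ell|\le w\ \text{ for all }1\le\ell\le n+1\big\}.
\]
Under $\widetilde\Pro_k$, the process $\ell\mapsto S^n_{k,\ell}$ has independent, uniformly bounded increments. By the invariance principle for triangular arrays, $\liminf_n\widetilde\Pro_k(G_k)>0$. Undoing the change of measure, and using \eqref{eq:mgf} and $\theta v-\Lambda(\theta)=1$, we obtain
\[
e^{-Cw}/n\le\Pro(G_k)\le e^{Cw}/n .
\]

Let $0<|k-k'|\le n$ and put $\ell=\lceil|k-k'|/2\rceil$. If $|j-k'|<\ell$, then $|j-k|\ge\ell$, so that $\Pro(X_{j,k}\ne0)\le C/\ell$. For each of these $2\ell-1$ values of $j$,
\[
\e e^{\theta(X_{j,k}+X_{j,k'})}\le(1+C/\ell)\,\e e^{\theta X_{j,k}}\,\e e^{\theta X_{j,k'}} .
\]
It follows that $\e\exp(\theta(S^n_k+S^n_{k',\ell}))\le C\,\e\exp(\theta S^n_k)\,\e\exp(\theta S^n_{k',\ell})$. Markov's inequality now gives $\Pro(G_k\cap G_{k'})\le e^{Cw}/(n\ell)$. So $\sum_{k=1}^nI(G_k)$ has mean at least $e^{-Cw}$ and second moment at most $e^{Cw}\log n$. By the Cauchy--Schwarz inequality, there is a constant $C_2$ such that
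\begin{equation}\label{eq:second}
\Pro\Big(\max_{1\le k\le n}S^n_k\ge v\log(n+1)-w\Big)\ge e^{-C_2w}.
\end{equation}

To raise this probability, put $n'=\lfloor ne^{-(C_2+1)w}\rfloor$, which tends to infinity. The interval $[-n,0]$ contains $\lfloor n/(3n')\rfloor$ blocks of $n'$ consecutive integers, separated by gaps of length $2n'$. The restrictions of $S^{n'}$ to these blocks are independent. Applying \eqref{eq:second} to $n'$, we see that
\[
\max_{-n\le k\le0}S^{n'}_k\ge v\log n-Cw
\]
with probability tending to one.

It remains to compare $S^{n'}$ with $S^n$. Cover $[-n,0]$ by at most $e^{Cw}$ blocks of length $n'$. On any one block, $|S^n_k-S^{n'}_k|$ is at most the number of customers $j$ with $n'<|\xi_j|\le n$ whose distance from the block is at most $|\xi_j|$. This number is a sum of independent indicators with mean at most $C(1+\log(n/n'))\le Cw$. It therefore exceeds $y$ with probability at most $e^{Cw-y}$. Taking $y$ to be a large multiple of $w$ and summing over the blocks, we conclude that $S^n_*\ge v\log n-Cw$ with probability tending to one. Since $\eps$ is arbitrary, \eqref{eq:V} and \eqref{eq:trunc} yield the lower bound in \eqref{eq:goal}.
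\end{proof}

For standard Cauchy perturbations, $c_+=c_-=1/\pi$, $\Delta$ is bounded, and $\kappa\approx1.24$. In contrast to the finite-mean case, the early customers now affect the leading term.

\section{Remarks on the Hypotheses}\label{sec:remarks}
The moment condition in Theorem~\ref{th:center} cannot be weakened to a finite mean. Take $\xi_0\ge0$ with $\bF(x)=x^{-1}(\log x)^{-3/2}$ for large $x$. Then $\log\Psi'(\theta)\sim\theta$. Also $\mu_n-2\le B(n)\le\log n+\Psi(1)$ for large $n$, so Corollary~\ref{cor:rate} gives $B(n)=(\log n)^{1+o(1)}$. Hence $\theta=\theta(B(n))$ satisfies $e^\theta=(\log n)^{1+o(1)}$. Since $R_n$ involves only ages below $n$, the Markov bound in the proof of Theorem~\ref{th:center} remains valid after we subtract
\[
\int_n^\infty\log\big(1+(e^\theta-1)\bF(x)\big)\,dx=(\log n)^{1/2+o(1)}
\]
from $\Psi(\theta)$. It follows that $B(n)-\mu_n\to\infty$.

Some local regularity is also needed in Theorem~\ref{th:limit}. If $\xi_0$ is integer-valued, then $M_1(t)$ is an integer unless it equals $Y(U)$. Since $B$ is continuous and unbounded, $M_1(t)-B(t)$ cannot converge to a constant.

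Two questions remain open here. For finite-mean perturbations with no higher moment, Theorems~\ref{th:tight} and \ref{th:rate} identify the $O_p(1)$ centering as a median and compute it to first order, but give no closed form for it. For infinite-mean perturbations, we have determined the growth rate only under \eqref{eq:cauchy}. Together with the results of \citet{AG12} for $\alpha<1$, this accounts for every Pareto index when the perturbations are positive, but not for every infinite-mean distribution.

\end{document}
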